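\documentclass[oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\Lip}{\|\sigma\|_{\mathrm{Lip}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title{Optimal Gaussian approximation of wide neural networks\\ with general weights: moments, total variation and depth}
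\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare a fully connected network of depth $L$ and minimal width $n$, evaluated at finitely many inputs, with its infinite-width Gaussian limit. The activation is Lipschitz, the biases are Gaussian, and the weights are i.i.d.\ copies of a variable $W$ that may be discrete.

If the biases are non-zero, $L\ge2$, the activation is not affine and $\E W^4<\infty$, we bound the total variation distance by $C^L\big(|\E W^3|\,n^{-1/2}+n^{-1}\big)$. Thus the rate $1/n$ known for Gaussian weights holds even for random signs. For every Lipschitz activation and every depth, with or without biases, a third moment gives the rate $n^{-1/2}$ in the convex and Wasserstein distances. No result requires an invertible limiting covariance.

An example shows that both powers of $n$ and the exponential growth in $L$ are unavoidable. For non-zero biases, the largest depth at which the central limit theorem holds for general Lipschitz activations is therefore of order $\log n$.
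\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
A randomly initialized neural network becomes Gaussian as its hidden layers grow, for a large class of weight distributions \cite{Han23}. For Gaussian weights and a non-degenerate limit, the error is of order $1/n$, where $n$ is the width \cite{FHMNP,Trev,CP25}.

For general weights and Lipschitz activations, the best bounds we know are those of Celli \cite[Theorems 3 and 4]{Cel26}. They give the rate $n^{-1/2}$, in the Kolmogorov and Wasserstein distances for one input and in the convex distance for several. At depth $L$ they require $5\cdot2^{L+1}$ and $5\cdot2^{L+2}$ moments respectively, and the second also requires two non-degeneracy conditions. They allow depths up to order $(\log n)^{1/3}$. We determine the correct rate, the moments it needs, and the correct order of the depth.

\begin{theorem}[Informal version of Theorems \ref{th:tv}, \ref{th:convex} and \ref{th:lower}]
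Consider a network with Lipschitz activation $\sigma$, Gaussian biases of variance $C_b>0$, and i.i.d.\ weights distributed as $W$, evaluated at any $d$ inputs.
\begin{itemize}
\item If $\E|W|^3<\infty$, its convex and Wasserstein distances from the Gaussian limit are at most $C^Ln^{-1/2}$.
\item If $\E W^4<\infty$, its total variation and Wasserstein distances from the limit are at most
\[
C^L\Big(\frac{|\E W^3|}{\sqrt n}+\frac1n\Big).
\]
For $d\ge2$ one must exclude affine activations and $L=1$, where this can fail.
\item Neither power of $n$ can be improved, and $C^L$ cannot be replaced by a subexponential factor.
\end{itemize}
\end{theorem}

Two steps of the proof may be useful elsewhere.
\begin{enumerate}
\item[(i)] For $C_b>0$, the positive eigenvalues of the limiting covariance decay at most exponentially with the depth, for every Lipschitz activation and all inputs (Theorem \ref{th:eig}).
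\item[(ii)] A bias is shared by all inputs, so it smooths in only one direction of $\R^d$. After a non-affine activation, the biases of $d$ neurons together produce an absolutely continuous component of controlled size (Proposition \ref{pr:minor}). This is why no regularity of the law of $W$ is needed.
\end{enumerate}

\subsection{Structure of the paper}
Section \ref{s:prel} fixes the model and lists the results we quote. The theorems are stated in Section \ref{s:main} and compared with earlier work in Section \ref{s:lit}. Section \ref{s:scheme} explains the strategy. Section \ref{s:cov} studies the covariance matrices, Section \ref{s:upper} proves the upper bounds, and Section \ref{s:lower} proves the lower bounds. The two appendices prove estimates for sums of independent vectors.

\section{Preliminaries}\label{s:prel}
We write $\|\cdot\|$ for the Euclidean norm of vectors, matrices and tensors, $\one=(1,\dots,1)^\top$, and $v^{\otimes2}=vv^\top$. The symbol $\succeq$ denotes the positive semi-definite order, and $\circ$ the entrywise product. The centered Gaussian law with covariance $A\succeq0$ is $\gamma_A$, and $Z$ is a standard real Gaussian variable. We put $\mu(f)=\int f\,d\mu$.

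\subsection{Random fully connected neural networks}
Fix $C_W>0$, $C_b\ge0$, a Lipschitz function $\sigma:\R\to\R$, and a random variable $W$ with $\E W=0$ and $\E W^2=1$. Let the weights $W^{(\ell)}_{i,j}$ be copies of $W$ and the biases $b_i^{(\ell)}$ be $\mathcal N(0,C_b)$, all independent. For $x\in\R^{n_0}$ and $1\le\ell\le L$, set
\begin{align*}
z_i^{(1)}(x)&=b_i^{(1)}+\sqrt{\frac{C_W}{n_0}}\sum_{j=1}^{n_0}W^{(1)}_{i,j}x_j,\\
z_i^{(\ell+1)}(x)&=b_i^{(\ell+1)}+\sqrt{\frac{C_W}{n_\ell}}\sum_{j=1}^{n_\ell}W^{(\ell+1)}_{i,j}\sigma\big(z_j^{(\ell)}(x)\big).
\end{align*}
Fix inputs $\X=\{x^{(1)},\dots,x^{(d)}\}$. From now on $z_i^{(\ell)}\in\R^d$ is the vector of values at these inputs, $\sigma$ acts coordinatewise, and
\[
n:=\min\{n_1,\dots,n_L\}.
\]
For $\ell\ge2$, the infinite-width limit of $z_1^{(\ell)}$ identified in \cite{Han23} is $G^{(\ell)}\sim\gamma_{K^{(\ell)}}$, where
\begin{gather*}
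K^{(\ell)}=C_b\one\one^\top+\Sigma_\ell,\\
\Sigma_2=C_W\E\big[\sigma(z_1^{(1)})^{\otimes2}\big],\qquad
\Sigma_{\ell+1}=C_W\E\big[\sigma(G^{(\ell)})^{\otimes2}\big].
\end{gather*}

\subsection{Probability metrics}
The distances $d_K$ (for $d=1$), $d_C$ and $d_{TV}$ are the suprema of $|\PP(X\in T)-\PP(Y\in T)|$ over half-lines, convex Borel sets and all Borel sets $T$, respectively. The Wasserstein distances are denoted by $\WW_1\le\WW_2$. For a signed measure $\mu$, let
\[
w(y)=1+\|y\|^2,\qquad \|\mu\|_w=\int w\,d|\mu|.
\]
Define $d_w(X,Y)=\sup_{|f|\le w}|\E f(X)-\E f(Y)|$. This weighted total variation distance dominates $d_K$, $d_C$, $d_{TV}$ and $\WW_1$. Since $w(x+y)\le2w(x)w(y)$, we have $\|\mu*\mu'\|_w\le2\|\mu\|_w\|\mu'\|_w$.

\subsection{Quoted results}
\begin{enumerate}
\item[(F1)] \emph{Marcinkiewicz--Zygmund inequality.} For independent centered vectors $\xi_j\in\R^m$ and $q\in[1,4]$,
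\[
\E\Big\|\sum_j\xi_j\Big\|^q\le C(m)\,\E\Big(\sum_j\|\xi_j\|^2\Big)^{q/2}.
\]
For $q\le2$ the right side is at most $C(m)\sum_j\E\|\xi_j\|^q$.
\item[(F2)] \emph{Smoothing inequality} \cite[Sections 3 and 11]{BhR}. Let $S$ and $G\sim\gamma_B$ take values in $\R^m$, with $B\succeq\lambda I$ and $\lambda>0$. If $U$ is independent of both and $\PP(\|U\|<r)\ge3/4$, then
\[
d_C(S,G)\le2d_{TV}(S+U,G+U)+C(m)\,r/\sqrt\lambda .
\]
\item[(F3)] \cite{Ben03} and \cite[Theorem 1]{Bon20}. Let $S=N^{-1/2}\sum_{j\le N}X_j$, with $X_j\in\R^m$ i.i.d., centered and of identity covariance. Let $G\sim\gamma_I$. With an absolute constant $C$,
\[
d_C(S,G)\le Cm^{1/4}\,\frac{\E\|X_1\|^3}{\sqrt N},\qquad \WW_2(S,G)^2\le C\sqrt m\,\frac{\E\|X_1\|^4}{N}.
\]
\item[(F4)] \cite[Theorem 4]{BJJ}. Let $T_1,\dots,T_d\subset\R^d$ be compact and connected, and let $\xi_j$ be a difference of two points of $T_j$. Then
\[
\Leb(T_1+\dots+T_d)\ge|\det(\xi_1,\dots,\xi_d)|.
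\]
\end{enumerate}

\section{Main results}\label{s:main}
We consider two problems.
\begin{description}
\item[Problem 1.] Find the rate of convergence in $n$ under a moment assumption that does not depend on the depth.
\item[Problem 2.] Find how fast $L$ may grow with $n$.
\end{description}
Throughout, $p\in(2,4]$ and $\E|W|^p<\infty$. Set
\[
\varepsilon_n=\begin{cases}n^{1-p/2},&2<p\le3,\\[2pt] n^{1-p/2}+|\E W^3|\,n^{-1/2},&3<p\le4.\end{cases}
\]
By the \emph{data} we mean $p$, the law of $W$, $\sigma$, $C_b$, $C_W$ and $\X$. The depth and the hidden widths are not part of the data.

\begin{theorem}\label{th:tv}
Let $C_b>0$. Assume either that $d=1$, or that $L\ge2$ and $\sigma$ is not affine. Then
\[
d_w\big(z_1^{(L+1)},G^{(L+1)}\big)\le C^L\varepsilon_n,
\]
where $C$ depends only on the data. In particular, if $\E W^3=0$ and $\E W^4<\infty$, the total variation and $\WW_1$ distances are at most $C^L/n$.
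\end{theorem}

\begin{remark}\label{rem:nec}
None of the three restrictions can be removed. Let $W=\pm1$ with equal probabilities.
\begin{enumerate}
\item[(a)] If $C_b=0$, the output takes finitely many values. Hence $d_{TV}=1$ whenever $K^{(L+1)}\ne0$.
\item[(b)] If $\sigma(x)=x$, the difference of the outputs at two distinct inputs takes finitely many values. Its limit has positive variance, so $d_{TV}=1$.
\item[(c)] Let $L=n_0=C_W=1$ and $\sigma(x)=x+\sin x$, with inputs $0$ and $2\pi$. The difference of the outputs is $2\pi n^{-1/2}$ times a sum of $n$ independent signs. Hence $d_{TV}=1$ and $d_C\ge cn^{-1/2}$.
\end{enumerate}
\end{remark}

The Berry--Esseen rate needs no restriction at all.

\begin{theorem}\label{th:convex}
Let $2<p\le3$. For every Lipschitz $\sigma$, every $C_b\ge0$, every $\X$ and every $L\ge1$,
\[
\max\Big\{d_C\big(z_1^{(L+1)},G^{(L+1)}\big),\ \WW_1\big(z_1^{(L+1)},G^{(L+1)}\big)\Big\}\le\CC_L\,n^{1-p/2},
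\]
where $\CC_L$ depends only on $L$ and the data. If $C_b>0$, then $\CC_L\le C^L$ with $C$ depending only on the data.
\end{theorem}

We do not track how $C$ depends on the data in these two theorems. At the rate $n^{-1/2}$, the dependence on the hyper-parameters has a simple form and is polynomial in the number of inputs.

\begin{theorem}\label{th:explicit}
Let $C_b>0$ and $\E W^4<\infty$. Put
\[
H=2+C_b+C_b^{-1}+C_W+\Lip+|\sigma(0)|+\E W^4+\max_i\|x^{(i)}\|^2/n_0,
\]
and let $\lambda$ be the minimum of $1$ and the least positive eigenvalue of $K^{(L+1)}$. With an absolute constant $c_0$,
\[
\max\Big\{d_C\big(z_1^{(L+1)},G^{(L+1)}\big),\ \WW_2\big(z_1^{(L+1)},G^{(L+1)}\big)\Big\}\le\frac{H^{c_0L}\,d^{7/4}}{\lambda^{3/2}\sqrt n}.
\]
\end{theorem}

For $d=1$ we have $\lambda\ge\min\{1,C_b\}$. In general $\lambda\ge c^L$, by Theorem \ref{th:eig}.

One bounded analytic activation shows that Theorems \ref{th:tv} and \ref{th:convex} are sharp.

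\begin{theorem}\label{th:lower}
Let $\sigma(x)=1-\cos x$, $C_W=3$ and $C_b=6e^{-1/4}-\frac32e^{-1}-4\approx0.121$. Take one input, with $C_b+3\|x\|^2/n_0=\frac12$, and let all hidden widths equal $n$. In each case below there is $c>0$ such that the inequality holds for all large $n$ and all $1\le L\le n$.
\begin{enumerate}
\item[(i)] If $W$ is Gaussian, then
\[
\inf_{v\ge0}d_K\big(z_1^{(L+1)},\sqrt v\,Z\big)\ge c\min\Big\{1,\frac{(6/5)^L}{n}\Big\}.
\]
\item[(ii)] If $\E W^4<\infty$ and $\E W^3\ne0$, then $d_K(z_1^{(L+1)},G^{(L+1)})\ge cn^{-1/2}$.
\item[(iii)] For each $p\in(2,4)$ there is a symmetric $W$ with $\E|W|^p<\infty$ for which
\[
d_K\big(z_1^{(L+1)},G^{(L+1)}\big)\ge cn^{1-p/2}(\log n)^{-p-2}.
\]
\end{enumerate}
\end{theorem}

Theorems \ref{th:convex} and \ref{th:lower}(i) answer Problem 2.

\begin{cor}
Let $C_b>0$ and $\E|W|^p<\infty$ for some $p>2$. There is $c>0$, depending on the data, such that the convex and $\WW_1$ distances between $z_1^{(L+1)}$ and $G^{(L+1)}$ tend to zero as $n\to\infty$, uniformly over $L\le c\log n$. In the example of Theorem \ref{th:lower}(i), the output at depth $L=\lceil6\log n\rceil$ stays away from every centered Gaussian law.
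\end{cor}

This is sharpness over the class of Lipschitz activations. Particular activations can allow much larger depths. For $C_b=0$ we make no claim about the growth of $\CC_L$.

\section{Literature review}\label{s:lit}
\subsection{Gaussian initialization}
Basteri and Trevisan \cite{BT24} proved the rate $n^{-1/2}$ in $\WW_2$ without non-degeneracy assumptions. Under such assumptions, the rate $1/n$ was obtained in \cite{FHMNP} for one input, in \cite{Trev} for Wasserstein distances, and in \cite{CP25} for total variation with several inputs. Higher-order corrections are given in \cite{Cel26b,NO26}. These works use the fact that each layer is exactly Gaussian given the previous one. For Lipschitz activations and $C_b>0$, Theorem \ref{th:tv} extends the rate $1/n$ to all weights with $\E W^3=0$ and $\E W^4<\infty$.

\subsection{Non-Gaussian initialization}
\begin{itemize}
\item Balasubramanian and Ross \cite{BR25} allow singular covariances and obtain in $\WW_1$ a power of $n$ whose exponent decays exponentially in $L$. Their Remarks 1.3 and 1.4 leave open whether $n^{-1/2}$ can be reached without further assumptions. Theorem \ref{th:convex} and Remark \ref{rem:outputs} show that it can, for i.i.d.\ weights.
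\item For several inputs, Celli \cite{Cel26} assumes $C_b>0$, $\det K^{(2)}\ne0$, $\E\sigma'(G^{(\ell)}_i)\ne0$ and $5\cdot2^{L+2}$ moments. For sub-exponential weights the constant obtained there is $2^{O(L^3)}$. Theorem \ref{th:convex} removes the first three conditions and needs three moments. When $C_b>0$ its constant is $2^{O(L)}$. As in \cite{Cel26}, we follow the conditional covariance from layer to layer.
\item Giovagnini, Kotitsas and Romito \cite{GKR26} treat one input at fixed depth, with Gaussian first-layer weights and third moments in the other layers. For $\sigma\in C_b^3$ they use the smoothing by the biases to obtain $n^{-1/2}$ in $d_{TV}$ and $\WW_1$. They obtain a slower rate in $\WW_2$, which also holds without biases for smoother $\sigma$.
\end{itemize}

\subsection{Infinite widths and depth}
For critically tuned networks, the corrections are governed by $L/n$ \cite{HN20,Han24}. Theorem \ref{th:lower}(i) shows that no bound polynomial in $L$ holds for general Lipschitz activations. The example sits at an unstable fixed point of the variance recursion studied in \cite{Poole}.

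\subsection{Minimum eigenvalue and other tools}
Hermite expansions and entrywise powers are a standard way to bound kernel eigenvalues \cite{OS20,NMM21}. Strict positivity for non-polynomial activations is proved in \cite{CCMO}. Theorem \ref{th:eig} adds an exponential lower bound in the depth with no condition on $\E\sigma'$. Working with the least positive eigenvalue follows \cite{BT24}.

Klartag and Sodin \cite{KS12} showed that random coefficients can improve the Berry--Esseen rate to $1/n$ for lattice variables. Our Proposition \ref{pr:iid} is a version, with polynomial control of the constants, of results known for smooth test functions \cite{GH78} and, through splitting, for total variation \cite{BC16}. Lemma \ref{le:quenched} uses the Slepian--Stein interpolation \cite{Rol13}.

\section{Proof's scheme}\label{s:scheme}
Let $\F_\ell$ be generated by the weights and biases of the first $\ell$ layers, with $\F_0$ trivial. Write $z_j^{(\ell)}=b_j^{(\ell)}\one+y_j^{(\ell)}$ and $u_j^{(\ell)}=\sqrt{C_W}\,\sigma(z_j^{(\ell)})$. Then
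\begin{equation}\label{eq:sum}
y_1^{(\ell+1)}=\frac1{\sqrt{n_\ell}}\sum_{j=1}^{n_\ell}W^{(\ell+1)}_{1,j}u_j^{(\ell)}.
\end{equation}
Let $\nu_\ell$ be the conditional law of $y_1^{(\ell)}$ given $\F_{\ell-1}$. With $b,b'$ independent $\mathcal N(0,C_b)$ variables, define
\begin{align*}
h(y)&=C_W\E\big[\sigma(y+b\one)^{\otimes2}\big],&\Phi(A)&=\gamma_A(h),\\
g(y)&=C_W\E\big[(\sigma(y+b\one)-\sigma(y+b'\one))^{\otimes2}\big],&\Gamma_\ell&=\gamma_{\Sigma_\ell}(g).
\end{align*}
Thus $\Sigma_{\ell+1}=\Phi(\Sigma_\ell)$ for $\ell\ge2$.

We use \eqref{eq:sum} in two ways. Given $\F_\ell$, it is a weighted sum of copies of $W$, with covariance
\[
A_{\ell+1}=\frac1{n_\ell}\sum_{j}\big(u_j^{(\ell)}\big)^{\otimes2}.
\]
This description gives concentration of the covariances. It cannot directly give the rate $1/n$, because the conditional law may be a lattice law.

Given only $\F_{\ell-1}$, \eqref{eq:sum} is a normalized sum of i.i.d.\ vectors, with covariance
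\[
B_{\ell+1}=\E[A_{\ell+1}\mid\F_{\ell-1}]=\nu_\ell(h),\qquad B_2=\Sigma_2.
\]
The summands now contain the biases of layer $\ell$, which smooth the law. We show that the conditional law is close to $\gamma_{B_{\ell+1}}$, and expand this Gaussian law around $\gamma_{\Sigma_{\ell+1}}$. The second-order term is controlled by concentration. The first-order term involves only
\[
m_{\ell+1}=\E B_{\ell+1}-\Sigma_{\ell+1},
\]
which satisfies a linear recursion with a small additive error.

Inverse eigenvalues can be as large as $C^\ell$. When $C_b>0$ they enter only the additive errors of our recursions, and never the multipliers. This is what gives $C^L$ instead of $C^{L^2}$.

\paragraph{Constants.} The letters $C,c$ denote positive constants depending only on the data. The symbol $\CC_\ell$ denotes a constant depending on $\ell$ and the data, \emph{which is at most $C^\ell$ when $C_b>0$}. All of them may change from line to line. We set $\psi(t)=\min\{t,t^2\}$. For $s,t\ge0$ and $a\ge1$,
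\[
\psi(t)\le t^{p/2},\quad t\le1+\psi(t),\quad\psi(at)\le a^2\psi(t),\quad\psi(s+t)\le4\psi(s)+4\psi(t).
\]

\section{The covariance matrices}\label{s:cov}
\subsection{Moments and ranges}
By (F1) and Jensen's inequality, for $\ell\ge2$,
\begin{equation}\label{eq:condmom}
\int\|y\|^p\,d\nu_\ell(y)\le C(\tr A_\ell)^{p/2}\le\frac C{n_{\ell-1}}\sum_j\|u_j^{(\ell-1)}\|^p.
\end{equation}
Likewise $\E\|y_1^{(1)}\|^p\le C\max_i(\|x^{(i)}\|^2/n_0)^{p/2}$. Since $\sigma$ grows at most linearly, induction gives
\begin{equation}\label{eq:mom}
\E\|u_1^{(\ell)}\|^p+\tr\Sigma_{\ell+1}\le C^\ell,\qquad\ell\ge1.
\end{equation}
Let $V_\ell$ be the range of $\Sigma_\ell$. Let $\lambda_\ell$ be the minimum of $1$ and the positive eigenvalues of $\Sigma_\ell$.

\begin{lemma}\label{le:range}
For $\ell\ge1$, almost surely $u_j^{(\ell)}\in V_{\ell+1}$. Hence $y_j^{(\ell+1)}\in V_{\ell+1}$, and $A_{\ell+1}$, $B_{\ell+1}$ and $m_{\ell+1}$ have range in $V_{\ell+1}$.
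\end{lemma}
\begin{proof}
Let $v\perp V_{\ell+1}$. For $\ell=1$ we have $\E\langle v,u_j^{(1)}\rangle^2=v^\top\Sigma_2v=0$. For $\ell\ge2$, the function $v^\top h(\cdot)v$ is continuous, non-negative and has zero integral under $\gamma_{\Sigma_\ell}$. It therefore vanishes on $V_\ell$. By induction $y_j^{(\ell)}\in V_\ell$, so $\E\langle v,u_j^{(\ell)}\rangle^2=\E[v^\top h(y_j^{(\ell)})v]=0$.
\end{proof}

Call the inputs $x^{(i)}$ and $x^{(k)}$ equivalent if $e_i-e_k\perp V_2$, where $(e_i)$ is the standard basis. By Lemma \ref{le:range}, coordinates $i$ and $k$ of $z_j^{(2)}$ then coincide. The same follows for all later layers and for all $G^{(\ell)}$. So the output and its limit are obtained from those for a set of representatives by one fixed injective linear map, which repeats coordinates.

In Theorems \ref{th:tv}, \ref{th:convex} and \ref{th:eig} we may therefore assume that $\X$ is \emph{reduced}, meaning that no two inputs are equivalent. We do so from now on, except in the proof of Theorem \ref{th:explicit}.

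\subsection{Lower bound for the eigenvalues}
\begin{theorem}\label{th:eig}
Let $C_b>0$. For $\ell\ge3$ we have $V_\ell=V_3$ and $\Sigma_\ell\succeq c^\ell\Sigma_3$. In particular, for all $\ell\ge2$ the positive eigenvalues of $\Sigma_\ell$ and $K^{(\ell)}$ are at least $c^\ell$. If $\sigma$ is not affine and $\X$ is reduced, then
\begin{equation}\label{eq:Gamma}
2\Sigma_{\ell+1}\succeq\Gamma_\ell\succeq c^\ell I,\qquad\ell\ge2.
\end{equation}
\end{theorem}
\begin{proof}
If $\sigma$ is affine, then $\Sigma_{\ell+1}=\theta\Sigma_\ell+\theta'\one\one^\top$ for constants $\theta,\theta'\ge0$. Iterating gives $c^\ell\Sigma_3\preceq\Sigma_\ell\preceq C^\ell\Sigma_3$ for $\ell\ge3$. It remains to prove \eqref{eq:Gamma} for non-affine $\sigma$, since it implies the other claims. Put $\beta=\sqrt{C_b}$.

\emph{Step 1: two scalar estimates.} Let $c_k(s)$ be the coefficients of $\sigma(s\,\cdot)$ in the orthonormal Hermite basis. The sum $\sum_{k\ge j}c_k(s)^2$ is the squared distance in $L^2(\gamma_{s^2})$ from $\sigma$ to the polynomials of degree less than $j$. For $s\ge\beta$, the density of $sZ$ is at least $\beta/s$ times that of $\beta Z$. Hence
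\begin{equation}\label{eq:tail}
D(s):=\Var\sigma(sZ)\ge\sum_{k\ge2}c_k(s)^2\ge\frac\beta s\sum_{k\ge2}c_k(\beta)^2=\frac cs .
\end{equation}
Let $t(s)=(C_b+C_W\E\sigma(sZ)^2)^{1/2}$. We claim that
\begin{equation}\label{eq:var}
D(s)\ge c\,t(s)^3/s,\qquad s\ge\beta.
\end{equation}
Put $\Lambda=\Lip$ and $\delta=|\E\sigma(sZ)-\sigma(0)|\le\Lambda s$. The event $\{|Z|\le\delta/(2\Lambda s)\}$ has probability at least $c\delta/s$, and on it $|\sigma(sZ)-\E\sigma(sZ)|\ge\delta/2$. So $D(s)\ge c\delta^3/s$. Also $D(s)\le\Lambda^2s^2$, so $D(s)\ge D(s)^{3/2}/(\Lambda s)$. Add these two bounds to \eqref{eq:tail} and use $t(s)\le C(1+\delta+D(s)^{1/2})$. This gives \eqref{eq:var}.

\emph{Step 2: Hermite expansion.} Let $s_i=s_{\ell,i}=(K^{(\ell)}_{ii})^{1/2}\in[\beta,C^\ell]$. Let $R$ be the correlation matrix of $K^{(\ell)}$ and $r_\ell$ its least eigenvalue. Put $v_i=\beta/s_i$, $\hat R=R-vv^\top\succeq0$ and $D_k=\diag(c_k(s_i))$. Mehler's formula gives
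\[
\Sigma_{\ell+1}=C_W\sum_{k\ge0}D_kR^{\circ k}D_k,\qquad
\Gamma_\ell=2C_W\sum_{k\ge1}D_k\big(R^{\circ k}-\hat R^{\circ k}\big)D_k.
\]
By Schur's product theorem, $\Gamma_\ell\preceq2\Sigma_{\ell+1}$. The same theorem gives, for $k\ge1$, that $R^{\circ k}\succeq r_\ell I\circ R^{\circ(k-1)}=r_\ell I$ and
\[
R^{\circ k}-\hat R^{\circ k}=vv^\top\circ\sum_{j=0}^{k-1}R^{\circ j}\circ\hat R^{\circ(k-1-j)}\succeq\diag(v)\,R^{\circ(k-1)}\diag(v).
\]
Therefore
\begin{align}
K^{(\ell+1)}&\succeq C_W\,r_\ell\diag\big(D(s_i)\big),\label{eq:Krec}\\
\Gamma_\ell&\succeq2C_W\sum_{k\ge2}\lambda_{\min}\big(R^{\circ(k-1)}\big)\diag\big(v_i^2c_k(s_i)^2\big).\label{eq:Grec}
\end{align}

\emph{Step 3: the case $\ell=2$.} A vector in the kernel of $K^{(2)}$ is orthogonal to $\one$ and to $V_2$. If it is supported on two coordinates $i,k$, it is a multiple of $e_i-e_k$, hence zero because $\X$ is reduced. So the off-diagonal entries of $R$ have modulus less than $1$, and $R^{\circ k}\to I$. A non-affine Lipschitz function is not a polynomial, so for each $i$ infinitely many $c_k(s_i)$ are non-zero. By \eqref{eq:Grec}, $\Gamma_2$ is positive definite. Thus $r_3>0$.

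\emph{Step 4: larger $\ell$.} We have $t(s_{\ell,i})=s_{\ell+1,i}$. By \eqref{eq:var}, the numbers $\pi_i=C_WD(s_{\ell,i})/s_{\ell+1,i}^2$ lie in $[c\,s_{\ell+1,i}/s_{\ell,i},\,1]$. By \eqref{eq:Krec},
\[
r_{\ell+1}\ge r_\ell\min_i\pi_i\ge r_\ell\prod_i\pi_i\ge c^d\,r_\ell\prod_i\frac{s_{\ell+1,i}}{s_{\ell,i}}.
\]
The last product telescopes in $\ell$, and $s_{\ell,i}\ge\beta$. So $r_\ell\ge c^\ell$ for $\ell\ge3$. Finally, \eqref{eq:Grec} and \eqref{eq:tail} give $\Gamma_\ell\succeq c\,r_\ell(\min_is_i^{-3})I\succeq c^\ell I$.
\end{proof}

\begin{lemma}\label{le:taylor}
Let $\ell\ge2$. There is a linear map $\Delta\mapsto\dot\gamma_\ell[\Delta]$, from symmetric matrices with range in $V_\ell$ to signed measures, such that $\|\dot\gamma_\ell[\Delta]\|_w\le\CC_\ell\|\Delta\|$ and
\[
\big\|\gamma_{\Sigma_\ell+\Delta}-\gamma_{\Sigma_\ell}-\dot\gamma_\ell[\Delta]\big\|_w\le\CC_\ell\,\psi(\|\Delta\|)\qquad\text{whenever }\Sigma_\ell+\Delta\succeq0.
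\]
\end{lemma}
\begin{proof}
By \eqref{eq:mom} and Theorem \ref{th:eig}, $\lambda_\ell^{-1}+\tr\Sigma_\ell\le\CC_\ell$. Work in $V_\ell$, and let $\dot\gamma_\ell$ be the derivative of the Gaussian density with respect to the covariance, at $\Sigma_\ell$. For $\|A-\Sigma_\ell\|\le\lambda_\ell/2$, the first and second derivatives at $A$ equal the density of $\gamma_A$ times polynomials of degree at most four, with coefficients bounded by $C\lambda_\ell^{-4}$. Taylor's formula proves the claim for $\|\Delta\|\le\lambda_\ell/2$. Otherwise each of the three terms has norm at most $\CC_\ell\|\Delta\|\le\CC_\ell\psi(\|\Delta\|)$.
\end{proof}

\subsection{Stability of the recursion}
\begin{lemma}\label{le:reg}
The functions $f\in\{h,g\}$ are locally Lipschitz, with $\|f\|\le Cw$ and $\|\nabla f(y)\|\le C(1+\|y\|)$ almost everywhere. If $C_b>0$, they are of class $C^2$ and $\|\nabla^2f(y)\|\le C(1+\|y\|)$. In that case also $|\partial_i\partial_kh_{ik}|\le C_W\Lip^2$ for $i\ne k$.
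\end{lemma}
\begin{proof}
The first claim follows from the Lipschitz property of $\sigma$. Let $C_b>0$ and let $\varphi_b$ be the density of $b$. Then
\[
\partial_s\,\E[\sigma(s+b)\sigma(t+b)]=\int\sigma'(x)\,\sigma(x+t-s)\,\varphi_b(x-s)\,dx.
\]
A further derivative in $s$ or $t$ falls on $\sigma$ or on $\varphi_b$, and never on $\sigma'$. The derivative in $t$ is bounded by $\Lip^2$, and the derivative in $s$ by $C(1+|t|)$. Both are continuous, since translations are continuous in $L^1_{\rm loc}$. By symmetry in $s$ and $t$, this proves the claims for $h$. For $g$, write $g(y)=2h(y)-2C_W\bar\sigma(y)^{\otimes2}$, where $\bar\sigma(t)=\E\sigma(t+b)$ has bounded first and second derivatives.
\end{proof}

We use the Gaussian interpolation formula
\begin{equation}\label{eq:interp}
\gamma_{\Sigma+\Delta}(f)-\gamma_\Sigma(f)=\frac12\int_0^1\gamma_{\Sigma+t\Delta}\big(\langle\Delta,\nabla^2f\rangle\big)\,dt.
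\end{equation}
It holds when $\Sigma,\Sigma+\Delta\succeq0$ and $f\in C^2$ has derivatives of polynomial growth. Fix $\Theta\ge1$ with $1+\tr\Sigma_\ell\le\Theta^\ell$ for all $\ell$, and define the norms
\[
|\Delta|_\ell=\|\Delta\|+\Theta^\ell\max_i|\Delta_{ii}|.
\]

\begin{lemma}\label{le:stab}
Let $C_b>0$, $\ell\ge2$, $A\succeq0$ and $\tr A\le2\tr\Sigma_\ell+1$. Then
\[
|\Phi(A)-\Phi(\Sigma_\ell)|_{\ell+1}\le C\,|A-\Sigma_\ell|_\ell .
\]
\end{lemma}
\begin{proof}
Put $\Delta=A-\Sigma_\ell$. On $[C_b,\infty)$ the function $q\mapsto\E\sigma(\sqrt qZ)^2$ has derivative $q^{-1/2}\E[Z(\sigma\sigma')(\sqrt qZ)]$, whose modulus is at most $\Lip^2+\Lip|\sigma(0)|/\sqrt{C_b}$. So the diagonal entries of $\Phi(A)-\Phi(\Sigma_\ell)$ are bounded by $C\max_i|\Delta_{ii}|$.

For $i\ne k$, the function $h_{ik}$ depends only on $y_i$ and $y_k$. By \eqref{eq:interp} and Lemma \ref{le:reg}, the $(i,k)$ entry is bounded by $C|\Delta_{ik}|+C\Theta^\ell(|\Delta_{ii}|+|\Delta_{kk}|)$.
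\end{proof}

\subsection{Concentration}
The next lemma is proved in Appendix A. Its last bound involves no eigenvalue of $A$.

\begin{lemma}\label{le:quenched}
Let $a_1,\dots,a_N\in\R^d$ and $A=\sum_ja_j^{\otimes2}$. Put $\tau_j=\|A^{-1/2}a_j\|$, with the inverse taken on the range of $A$. Let $\rho=1+\sqrt{\tr A}$ and $s=\min\{p-2,1\}$. Suppose that $f\in C^2(\R^d)$ and $\|\nabla f(y)\|,\|\nabla^2f(y)\|\le1+\|y\|$. Then, for independent copies $W_j$ of $W$,
\[
\Big|\E f\Big(\sum_jW_ja_j\Big)-\gamma_A(f)\Big|\le8\rho\,\E|W|^p\sum_j\|a_j\|^2\tau_j^s\le8d\rho\,\E|W|^p\Big(\sum_j\|a_j\|^p\Big)^{2/p}.
\]
\end{lemma}

\begin{prop}\label{pr:conc}
Let $\ell\ge2$.
\begin{enumerate}
\item[(a)] If $C_b>0$, then for any $\X$, reduced or not,
\[
\E\Big[\|A_\ell-\Sigma_\ell\|^{p/2}+\|B_{\ell+1}-\Sigma_{\ell+1}\|^{p/2}+\|\nu_\ell(g)-\Gamma_\ell\|^{p/2}\Big]\le C^\ell n^{1-p/2}.
\]
For $p=4$ and $d\le2$, the constant $C$ can be taken to be an absolute power of $H$.
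\item[(b)] If $C_b=0$ and $p\le3$, then
\[
\E\psi(\|A_\ell-\Sigma_\ell\|)+\E\psi(\|B_{\ell+1}-\Sigma_{\ell+1}\|)\le\CC_\ell\,n^{1-p/2}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Put $\Delta_\ell=A_\ell-\Sigma_\ell$, $a_j=u_j^{(\ell-1)}/\sqrt{n_{\ell-1}}$ and $\zeta_\ell=\sum_j\|a_j\|^p$. Then $\nu_\ell$ is the law of $\sum_jW_ja_j$ with the $a_j$ held fixed. Given $\F_{\ell-2}$, the matrix $A_\ell-B_\ell$ is an average of $n_{\ell-1}$ i.i.d.\ centered matrices. So (F1) and \eqref{eq:mom} give
\begin{equation}\label{eq:noise}
\E\zeta_\ell+\E\|A_\ell-B_\ell\|^{p/2}\le C^\ell n^{1-p/2}.
\end{equation}
This controls $\Delta_2=A_2-B_2$. For the induction step we use
\begin{equation}\label{eq:dec}
B_{\ell+1}-\Sigma_{\ell+1}=\big(\nu_\ell(h)-\Phi(A_\ell)\big)+\big(\Phi(A_\ell)-\Phi(\Sigma_\ell)\big),
\end{equation}
together with the crude bound
\begin{equation}\label{eq:crude}
\|B_{\ell+1}-\Sigma_{\ell+1}\|+\|\nu_\ell(g)-\Gamma_\ell\|\le C(1+\tr A_\ell+\tr\Sigma_\ell).
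\end{equation}

(a) We claim that
\begin{align*}
|B_{\ell+1}-\Sigma_{\ell+1}|_{\ell+1}&\le C|\Delta_\ell|_\ell+C^\ell\zeta_\ell^{2/p},\\
\|\nu_\ell(g)-\Gamma_\ell\|&\le C^\ell\big(\|\Delta_\ell\|+\zeta_\ell^{2/p}\big).
\end{align*}
Suppose that $\tr A_\ell\le2\tr\Sigma_\ell+1$. The first bound then follows from \eqref{eq:dec} and Lemmas \ref{le:reg}--\ref{le:quenched}. The second follows in the same way, with \eqref{eq:interp} in place of Lemma \ref{le:stab}. In the opposite case,
\[
1+\tr A_\ell+\tr\Sigma_\ell\le3\tr\Delta_\ell\le3d\max_i|(\Delta_\ell)_{ii}|,
\]
and both bounds follow from \eqref{eq:crude}.

Let $x_\ell$ be the $L^{p/2}$ norm of $|\Delta_\ell|_\ell$. The claim and \eqref{eq:noise} give $x_{\ell+1}\le Cx_\ell+C^\ell n^{2/p-1}$. Hence $x_\ell\le C^\ell n^{2/p-1}$, and the claim yields the other two estimates.

This argument uses only (F1), \eqref{eq:mom} and Lemmas \ref{le:reg}--\ref{le:quenched}. For $p=4$ and $d\le2$, the constants in these statements, and $\Theta$, are bounded by fixed polynomials in $H$.

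(b) If $\|\Delta_\ell\|>\lambda_\ell/2$, then \eqref{eq:crude} gives $\|B_{\ell+1}-\Sigma_{\ell+1}\|\le\CC_\ell\|\Delta_\ell\|$. Suppose that $\|\Delta_\ell\|\le\lambda_\ell/2$. Then $\zeta_\ell\le(\tr A_\ell)^{p/2}\le\CC_\ell$. By Lemma \ref{le:range}, $\tau_j\le\CC_\ell\|a_j\|$, so $\sum_j\|a_j\|^2\tau_j^{p-2}\le\CC_\ell\zeta_\ell$.

For $0<\eta\le1$, the function $h_\eta=h*\gamma_{\eta^2I}$ satisfies
\[
\eta^{-1}\|h(y)-h_\eta(y)\|+\|\nabla h_\eta(y)\|+\eta\|\nabla^2h_\eta(y)\|\le C(1+\|y\|).
\]
Lemma \ref{le:quenched}, applied to $h_\eta$, bounds the first term of \eqref{eq:dec} by $\CC_\ell(\eta+\zeta_\ell/\eta)$. Optimizing in $\eta$ gives $\CC_\ell\zeta_\ell^{1/2}$. The second term is at most $\CC_\ell\|\Delta_\ell\|$, by Lemma \ref{le:taylor}. In all cases,
\[
\psi(\|B_{\ell+1}-\Sigma_{\ell+1}\|)\le\CC_\ell\big(\psi(\|\Delta_\ell\|)+\zeta_\ell\big).
\]
The result follows from \eqref{eq:noise} by induction.
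\end{proof}

\section{Upper bounds}\label{s:upper}
\subsection{Sums of i.i.d.\ vectors}
Let $M\ge2$. We say that a random vector $X\in\R^d$ satisfies $(\mathrm D_M)$ if the law of the sum of $d$ independent copies of $X$ dominates $M^{-1}\mu$, for some probability measure $\mu$ supported in $\{\|x\|\le M\}$ with density at most $M$. The next result is proved in Appendix B.

\begin{prop}\label{pr:iid}
Let $X,X_1,\dots,X_N$ be i.i.d.\ and centered, with values in a subspace $V\subset\R^d$. Assume that $\E\|X\|^p\le M$ and that the covariance $B$ satisfies $B\succeq M^{-1}I$ on $V$. Let $f$ be measurable with $|f|\le w$, and assume one of the following.
\begin{enumerate}
\item[(T1)] $f\in C^2$ and $\|\nabla^2f\|\le w$.
\item[(T2)] $p\le3$, and $f$ is either the indicator of a convex set or locally Lipschitz with $\|\nabla f\|\le w$ almost everywhere.
\item[(T3)] $V=\R^d$ and $X$ satisfies $(\mathrm D_M)$.
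\end{enumerate}
Then, with $C$ depending only on $d$ and $p$,
\[
\Big|\E f\Big(N^{-1/2}\sum_jX_j\Big)-\gamma_B(f)\Big|\le M^C\epsilon,
\]
where $\epsilon=N^{1-p/2}$ for $p\le3$ and $\epsilon=N^{1-p/2}+\|\E X^{\otimes3}\|N^{-1/2}$ for $p>3$.
\end{prop}

\subsection{An absolutely continuous component}
\begin{prop}\label{pr:minor}
Let $C_b>0$ and $M\ge2$. Let $Y\in\R^d$ satisfy $\E\|Y\|^2\le M$ and $\E g(Y)\succeq M^{-1}I$. If $W$, $Y$ and $b$ are independent, then $X=\sqrt{C_W}\,W\sigma(Y+b\one)$ satisfies $(\mathrm D_{M^C})$.
\end{prop}
\begin{proof}
Let $\xi=\sqrt{C_W}\,W\big(\sigma(Y+b\one)-\sigma(Y+b'\one)\big)$, with $b'$ independent of the other variables. Then $\E\xi^{\otimes2}=\E g(Y)$. Also $\|\xi\|\le C|W||b-b'|$, so $\E\|\xi\|^p\le C$.

Put $R=M^{C_1}$ and $r=2\sqrt{C_b\log R}$, and consider the event
\[
E=\{|W|\le R,\ \|Y\|\le R,\ |b|\le r,\ |b'|\le r\}.
\]
We have $\PP(E^c)\le(M+5)R^{-2}$. By H\"older's inequality we can fix $C_1$ so that $\bar\xi=\xi1_E$ satisfies $\E\bar\xi^{\otimes2}\succeq(2M)^{-1}I$.

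Take $d$ independent copies $(W_j,Y_j,b_j,b_j')$. Expanding the determinant gives
\[
\E\det(\bar\xi_1,\dots,\bar\xi_d)^2=d!\,\det\E\bar\xi^{\otimes2}\ge(2M)^{-d}.
\]
Since $\|\bar\xi\|\le M^C$, it follows that $\E|\det(\bar\xi_1,\dots,\bar\xi_d)|\ge M^{-C}$.

Define the random map
\[
F(t)=\sqrt{C_W}\sum_{j=1}^dW_j\sigma(Y_j+t_j\one),\qquad t\in\R^d,
\]
so that $X_1+\dots+X_d=F(b_1,\dots,b_d)$. Let $Q=F([-r,r]^d)$ if all $|W_j|$ and $\|Y_j\|$ are at most $R$, and let $Q=\emptyset$ otherwise. When all $\bar\xi_j$ are non-zero, $Q$ is a Minkowski sum of $d$ curves, and $\bar\xi_j$ is a chord of the $j$-th curve. By (F4), $\E\Leb(Q)\ge M^{-C}$.

Suppose that $Q\ne\emptyset$. Then $Q\subset\{\|x\|\le M^C\}$ and $F$ is $M^C$-Lipschitz. The density of $(b_1,\dots,b_d)$ is at least $M^{-C}$ on $[-r,r]^d$. So for every Borel set $T$,
\begin{align*}
\Leb(T\cap Q)&\le M^C\Leb\big(F^{-1}(T)\cap[-r,r]^d\big)\\
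&\le M^C\,\PP\big(X_1+\dots+X_d\in T\mid(W_j,Y_j)_{j\le d}\big).
\end{align*}
Taking expectations, the law of $X_1+\dots+X_d$ dominates $M^{-C}q(x)\,dx$, where $q(x)=\PP(x\in Q)$. We have $q\le1$ and $\int q=\E\Leb(Q)\ge M^{-C}$. Normalizing $q$ gives the required measure $\mu$.
\end{proof}

\subsection{Expansion of one layer}
In this subsection we assume that $C_b>0$ or $p\le3$.

\begin{lemma}\label{le:step}
Let $\ell\ge1$ and $|f|\le w$. Assume that $f$ satisfies (T1) or (T2), or else that $C_b>0$, $\sigma$ is not affine and $\ell\ge2$. Then
\[
\big|\E f(y_1^{(\ell+1)})-\gamma_{\Sigma_{\ell+1}}(f)-\dot\gamma_{\ell+1}[m_{\ell+1}](f)\big|\le\CC_\ell\,\varepsilon_n.
\]
\end{lemma}
\begin{proof}
For $\ell=1$ let $\Omega$ be the sure event. For $\ell\ge2$ let $\Omega\in\F_{\ell-1}$ be the event that
\[
\|A_\ell-\Sigma_\ell\|\le1\quad\text{and}\quad\|B_{\ell+1}-\Sigma_{\ell+1}\|\le\lambda_{\ell+1}/2.
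\]
In the third case of the lemma, we also require $\nu_\ell(g)\succeq\Gamma_\ell/2$. Proposition \ref{pr:conc}, Theorem \ref{th:eig} and Markov's inequality give $\PP(\Omega^c)\le\CC_\ell\varepsilon_n$.

Given $\F_{\ell-1}$, the summands $X_j=W_{1,j}^{(\ell+1)}u_j^{(\ell)}$ of \eqref{eq:sum} are i.i.d.\ and centered. They lie in $V_{\ell+1}$ and have covariance $B_{\ell+1}$. On $\Omega$ their conditional $p$-th moment is at most $C^\ell$, by \eqref{eq:condmom} and \eqref{eq:mom}. If $p>3$, their third moment tensor therefore has norm at most $C^\ell|\E W^3|$. In the third case they satisfy $(\mathrm D_{C^\ell})$ on $\Omega$, by \eqref{eq:Gamma} and Proposition \ref{pr:minor} with $Y\sim\nu_\ell$.

Proposition \ref{pr:iid}, with $M=\CC_\ell$, now gives
\[
\big|\E[f(y_1^{(\ell+1)})\mid\F_{\ell-1}]-\gamma_{B_{\ell+1}}(f)\big|\le\CC_\ell\varepsilon_n\qquad\text{on }\Omega.
\]
On $\Omega^c$ the left side is at most $2(1+\tr B_{\ell+1})\le C^\ell\big(1+\psi(\|B_{\ell+1}-\Sigma_{\ell+1}\|)\big)$. By Proposition \ref{pr:conc},
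\[
|\E f(y_1^{(\ell+1)})-\E\gamma_{B_{\ell+1}}(f)|\le\CC_\ell\varepsilon_n.
\]
Finally, apply Lemma \ref{le:taylor} with $\Delta=B_{\ell+1}-\Sigma_{\ell+1}$ and take expectations. The linear term has mean $\dot\gamma_{\ell+1}[m_{\ell+1}](f)$. The remainder is again controlled by Proposition \ref{pr:conc}.
\end{proof}

\begin{lemma}\label{le:mean}
For $\ell\ge2$ we have $\|m_\ell\|\le\CC_\ell\varepsilon_n$.
\end{lemma}
\begin{proof}
We have $m_2=0$ and $m_{\ell+1}=\E h(y_1^{(\ell)})-\gamma_{\Sigma_\ell}(h)$ for $\ell\ge2$. Up to a constant factor, the entries of $h$ satisfy (T1) if $C_b>0$ and (T2) if $C_b=0$. By Lemma \ref{le:step},
\[
\big\|m_{\ell+1}-\dot\gamma_\ell[m_\ell](h)\big\|\le\CC_\ell\varepsilon_n.
\]
For $C_b=0$ we conclude by induction, using Lemma \ref{le:taylor}. For $C_b>0$, that lemma shows that
\[
\dot\gamma_\ell[m_\ell](h)=\lim_{t\downarrow0}t^{-1}\big(\Phi(\Sigma_\ell+tm_\ell)-\Phi(\Sigma_\ell)\big).
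\]
Lemma \ref{le:stab} then gives $|m_{\ell+1}|_{\ell+1}\le C|m_\ell|_\ell+C^\ell\varepsilon_n$. Hence $|m_\ell|_\ell\le C^\ell\varepsilon_n$.
\end{proof}

\subsection{Final result}
\begin{proof}[Proof of Theorems \ref{th:tv} and \ref{th:convex}]
By Lemmas \ref{le:taylor}, \ref{le:step} and \ref{le:mean},
\begin{equation}\label{eq:final}
\big|\E f(y_1^{(L+1)})-\gamma_{\Sigma_{L+1}}(f)\big|\le\CC_L\varepsilon_n
\end{equation}
for every $f$ covered by Lemma \ref{le:step} with $\ell=L$. Adding an independent vector $b\one$ to these two laws gives the laws of $z_1^{(L+1)}$ and $G^{(L+1)}$.

For Theorem \ref{th:convex}, condition on $b$. Translates of convex sets are convex, and translates of $1$-Lipschitz functions are $1$-Lipschitz. After subtracting the value at $0$ in the second case, (T2) holds and \eqref{eq:final} applies.

For Theorem \ref{th:tv}, let $|f_0|\le w$ and $f(y)=\E f_0(y+b\one)$. Then $|f|\le Cw$. If $L\ge2$ and $\sigma$ is not affine, \eqref{eq:final} applies to $f/C$. If $d=1$, differentiating the density of $b$ gives $|f''|\le Cw$, so $f/C$ satisfies (T1).
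\end{proof}

\begin{remark}\label{rem:outputs}
Both theorems hold for $k$ output coordinates jointly, with constants that also depend on $k$. Only the use of Lemma \ref{le:step} at $\ell=L$ changes. The summands become $(W^{(L+1)}_{i,j}u_j^{(L)})_{i\le k}\in V_{L+1}^k$, with covariance $I_k\otimes B_{L+1}$. Lemma \ref{le:taylor} and Propositions \ref{pr:iid} and \ref{pr:minor} are then used in dimension $kd$. In the proof of the last one, $W$ becomes a vector of $k$ independent copies and $\E\xi^{\otimes2}=I_k\otimes\E g(Y)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
Here $c$ denotes absolute constants. Put $K=K^{(L+1)}$ and $\Delta=B_{L+1}-\Sigma_{L+1}$. Each entry of $\Delta$ involves at most two inputs, so Proposition \ref{pr:conc}(a) gives $\E\|\Delta\|^2\le H^{cL}d^2/n$. (For $L=1$ we have $\Delta=0$.)

Write the last bias, in law, as $n_L^{-1/2}\sum_j\tilde b_j$ with independent $\tilde b_j\sim\mathcal N(0,C_b)$. Given $\F_{L-1}$, the output is then the normalized sum of the i.i.d.\ vectors $X_j=W_{1,j}^{(L+1)}u_j^{(L)}+\tilde b_j\one$. They lie in the range of $K$, by Lemma \ref{le:range}, and have covariance $K'=K+\Delta$. Applying \eqref{eq:mom} to each input gives $\E\|X_1\|^4\le H^{cL}d^2$ and $\tr K\le H^{cL}d$. Let $\mu$ be the conditional law of the output.

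On $\{\|\Delta\|\le\lambda/2\}$, (F3) applied in the range of $K$ gives
\begin{align*}
d_C(\mu,\gamma_{K'})&\le c\,d^{1/4}\lambda^{-3/2}\,n^{-1/2}\,\E[\|X_1\|^3\mid\F_{L-1}],\\
\WW_2(\mu,\gamma_{K'})^2&\le c\,(1+\tr K)\sqrt d\,\lambda^{-2}\,n^{-1}\,\E[\|X_1\|^4\mid\F_{L-1}].
\end{align*}
On the same event, Pinsker's inequality gives $d_{TV}(\gamma_{K'},\gamma_K)\le\|\Delta\|/\lambda$. The matrix $T=\sqrt{K'}-\sqrt K$ solves $\sqrt{K'}\,T+T\sqrt K=\Delta$. Taking the inner product with $T$ yields $\WW_2(\gamma_{K'},\gamma_K)\le\|T\|\le\|\Delta\|/\sqrt\lambda$.

On the complementary event, $d_C(\mu,\gamma_K)\le1\le2\|\Delta\|/\lambda$, and the independent coupling gives
\[
\WW_2(\mu,\gamma_K)^2\le\tr K+\tr K'\le(8\tr K+2\sqrt d)\,\|\Delta\|^2/\lambda^2.
\]
Both $d_C$ and $\WW_2^2$ are convex under mixtures, so taking expectations finishes the proof.
\end{proof}

\section{Lower bounds}\label{s:lower}
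\begin{proof}[Proof of Theorem \ref{th:lower}]
Write $z=z_1^{(L+1)}$. Let $Q_\ell$ be the conditional variance of $z_1^{(\ell)}$ given $\F_{\ell-1}$. Then $Q_1=\frac12$ and $Q_\ell=C_b+A_\ell\le13$ for $\ell\ge2$. We use the inequality $|\E f(X)-\E f(Y)|\le\|f'\|_{L^1}d_K(X,Y)$, valid for Schwartz functions $f$.

(i) For Gaussian weights, $Q_{\ell+1}=F(Q_\ell)+\xi_\ell$, where $\xi_\ell=A_{\ell+1}-B_{\ell+1}$ and
\[
F(q)=C_b+3\,\E(1-\cos\sqrt qZ)^2=C_b+\tfrac92-6e^{-q/2}+\tfrac32e^{-2q}.
\]
The function $F$ is increasing, $F(\frac12)=\frac12$, and $F'(\frac12)=3(e^{-1/4}-e^{-1})>1.23$. Choose $\delta\in(0,\frac12)$ so that $F'\ge1.2$ on $[\frac12-\delta,\frac12+\delta]$. For a constant $T\ge1$, put
\[
t_\ell=\min\big\{\delta,\ T(1.1)^{\ell-2}n^{-1/2}\big\}.
\]
For either choice of sign, if $\pm(Q_\ell-\frac12)\ge t_\ell$ and $|\xi_\ell|\le t_\ell/10$, then $\pm(Q_{\ell+1}-\frac12)\ge t_{\ell+1}$.

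Since $0\le3\sigma^2\le12$, Hoeffding's inequality gives
\[
\PP\big(|\xi_\ell|>t_\ell/10\mid\F_{\ell-1}\big)\le2e^{-nt_\ell^2/7200}.
\]
Fix $T$ large. For all large $n$, the sum of these bounds over $2\le\ell\le n$ is at most $\frac12$. By the classical central limit theorem, each of the two $\F_1$-measurable events $\{\pm(Q_2-\frac12)\ge Tn^{-1/2}\}$ has probability bounded below. Hence
\begin{equation}\label{eq:split}
\PP\big(Q_{L+1}\ge\tfrac12+t_{L+1}\big)\ge c,\qquad\PP\big(Q_{L+1}\le\tfrac12-t_{L+1}\big)\ge c.
\end{equation}

Let $\chi(x)=e^{-x^2/2}$ and $\omega(q)=(1+q)^{-1}$. Then $\gamma_q(\chi)=\omega(q)^{1/2}$. The heat equation gives $\gamma_q(\chi'')=-\omega(q)^{3/2}$ and $\gamma_q(\chi^{(4)})=3\omega(q)^{5/2}$. For $v\ge0$ put
\[
f_v=\tfrac13\chi^{(4)}+2\omega(v)\chi''+\omega(v)^2\chi.
\]
Then $\gamma_q(f_v)=\omega(q)^{1/2}(\omega(q)-\omega(v))^2$, and $\|f_v'\|_{L^1}$ is bounded uniformly in $v$. Given $\F_L$, the law of $z$ is $\gamma_{Q_{L+1}}$. So \eqref{eq:split} gives $\E f_v(z)\ge c\,t_{L+1}^2$ for every $v$, while $\gamma_v(f_v)=0$. This proves (i).

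(ii) The coefficients $a_j=u_j^{(L)}/\sqrt n$ lie in $[0,\sqrt{12/n}]$. Expanding the logarithm of the characteristic function of $W$, we get, uniformly in $t\in[1,2]$ and in $L$,
\[
\E[\sin(tz)\mid\F_L]=-\frac{t^3\,\E W^3}6\,e^{-t^2Q_{L+1}/2}\sum_ja_j^3+O(1/n).
\]
By Jensen's inequality, $\E\sum_ja_j^3\ge n^{-1/2}(\E u_1^{(L)})^3$. Averaging over the bias gives $\E u_1^{(L)}\ge\sqrt3(1-e^{-C_b/2})$. So for large $n$, $\E\sin(tz)$ has constant sign and modulus at least $cn^{-1/2}$ on $[1,2]$. Take $f(x)=\int\kappa(t)\sin(tx)\,dt$, where $\kappa$ is a smooth probability density supported in $[1,2]$. This is an odd Schwartz function. Thus $\E f(G^{(L+1)})=0$, while $|\E f(z)|\ge cn^{-1/2}$.

(iii) Choose a symmetric $W$ of variance one with $\PP(|W|>t)\asymp t^{-p}(\log t)^{-2}$ as $t\to\infty$. Then $\E|W|^p<\infty$. Since $0\le\sigma\le2$ and $\E\sigma(y+b)\ge1-e^{-C_b/2}$, we have $\PP(\sigma(y+b)\ge c)\ge c$ uniformly in $y$. Given $\F_{L-1}$, the terms $W_{1,j}^{(L+1)}a_j$ are independent and symmetric. Each exceeds $\log n$ in modulus with probability at least $cn^{-p/2}(\log n)^{-p-2}$. By L\'evy's inequality,
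\[
\PP(|z|>\log n)\ge\tfrac12\,\PP\Big(\max_j|W_{1,j}^{(L+1)}a_j|>\log n\Big)\ge cn^{1-p/2}(\log n)^{-p-2}.
\]
The corresponding probability for $G^{(L+1)}$ is at most $2e^{-(\log n)^2/26}$, which is negligible in comparison.
\end{proof}

\section{Appendix A}
\begin{proof}[Proof of Lemma \ref{le:quenched}]
We have $\tau_j\le1$, $\sum_j\tau_j^2=\operatorname{rank}A\le d$ and $\|a_j\|\le\rho\tau_j$. Since $sp/(p-2)\ge2$, the second inequality of the lemma follows from H\"older's inequality with exponents $p/2$ and $p/(p-2)$.

For the first, let $S=\sum_jW_ja_j$ and $G=A^{1/2}G_0$, where $G_0\sim\gamma_I$ is independent of $S$. For $t\in(0,1)$ and $v\in\R$, put
\[
k_j(v)=\E f\big(\sqrt t\,(S-W_ja_j)+\sqrt{1-t}\,G+va_j\big).
\]
Gaussian integration by parts gives
\begin{equation}\label{eq:slep}
\frac d{dt}\E f\big(\sqrt tS+\sqrt{1-t}\,G\big)=\frac12\sum_j\E\Big[\frac W{\sqrt t}\,k_j'(\sqrt tW)-k_j''(\sqrt tW)\Big].
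\end{equation}
Fix $j$ and drop it from the notation. The assumptions on $f$ give
\begin{equation}\label{eq:k12}
|k^{(i)}(v)|\le\|a\|^i(\rho+|v|\|a\|),\qquad i=1,2.
\end{equation}
Adding $va$ is the same as shifting $G_0$ by $v(1-t)^{-1/2}A^{-1/2}a$. We can therefore differentiate $k''$ by differentiating the density of $G_0$. With the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:k3}
|k'''(v)|\le\tau(1-t)^{-1/2}\|a\|^2(\rho+|v|\|a\|).
\end{equation}
Let $\kappa=\rho\|a\|^2(1-t)^{-1/2}$, and note that $\rho+|v|\|a\|\le\rho(1+\tau|v|)$. Using \eqref{eq:k3} when $\tau|v|\le1$ and \eqref{eq:k12} otherwise, we get
\begin{equation}\label{eq:k2}
|k''(v)-k''(0)|\le3\kappa\tau|v|.
\end{equation}
Next let $r(v)=k'(v)-k'(0)-vk''(0)$. Then $|r(v)|\le4\kappa|v|$. This follows from the bound on $k''$ when $|v|\|a\|\le\rho$, and by bounding the three terms separately otherwise. Combining it with the integral of \eqref{eq:k2},
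\[
|r(v)|\le4\kappa|v|\min\{1,\tau|v|\}\le4\kappa\tau^s|v|^{1+s}.
\]
Since $\E W=0$ and $\E W^2=1$, the $j$-th expectation in \eqref{eq:slep} equals
\[
\E\big[t^{-1/2}W\,r(\sqrt tW)\big]-\E\big[k''(\sqrt tW)-k''(0)\big].
\]
Its modulus is at most $4\kappa\tau^s\E|W|^{2+s}+3\kappa\tau\le7\kappa\tau^s\E|W|^p$. Sum over $j$ and integrate in $t$.
\end{proof}

\section{Appendix B}
\begin{proof}[Proof of Proposition \ref{pr:iid}]
The case $V=\{0\}$ is trivial, so identify $V$ with $\R^m$, where $1\le m\le d$. In this proof $C$ depends only on $d$ and $p$, and $\lesssim$ hides a factor $M^C$. We may replace $M$ by a fixed power of itself. The quantity to be bounded is at most $2(1+\tr B)\lesssim1$, and $\epsilon\ge1/N$. So we may also assume that $N$ exceeds any fixed power of $M$.

\emph{Step 1: a bounded component.} After replacing $M$ by a power, the law of $X_1+\dots+X_d$ dominates $M^{-1}\mu$, where $\mu$ is a probability measure on $\{\|x\|\le M\}$ with covariance $\succeq M^{-1}I$. We check this in each case.

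Under (T3), take $\mu$ from $(\mathrm D_M)$. Then
\begin{equation}\label{eq:slab}
\mu(T)\le(2M)^d\delta\qquad\text{for every slab $T$ of width $\delta$,}
\end{equation}
which bounds the variance below by $M^{-C}$ in every direction.

Otherwise, let $\mu$ be the law of $X_1+\dots+X_d$ conditioned on $\max_{j\le d}\|X_j\|\le R$. We have $\E[\|X\|^2;\|X\|>R]\le MR^{2-p}$. So for $R=M^C$, the conditioning event has probability at least $\frac12$, and the covariance of $\mu$ is at least $(2M)^{-1}I$.

\emph{Step 2: splitting.} Let $P$ be the law of $X/\sqrt N$ and $\gamma=\gamma_{B/N}$. By (F1), the $p$-th moments of $P^{*j}$ are $\lesssim1$ for $j\le N$. Put
\[
N_1=\lfloor N/2\rfloor,\qquad N_2=N-N_1,\qquad N_3=\lfloor N_1/d\rfloor,\qquad k=\lfloor N_3/(2M)\rfloor .
\]
Let $\mu_k$ be the law of $N^{-1/2}\sum_{i\le k}(Y_i-\E Y_i)$, with independent $Y_i\sim\mu$.

Group the first $N_3d$ summands into blocks of length $d$. Each block sum can be drawn from $\mu$ with probability $1/M$, and from another law otherwise. Separate the outcomes according to whether at least $k$ blocks use $\mu$. This gives non-negative measures $\pi,\pi'$ with
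\begin{equation}\label{eq:splitting}
P^{*N_1}=\mu_k*\pi+\pi',\qquad\|\pi\|_w\lesssim1,\qquad\|\pi'\|_w\lesssim1/N.
\end{equation}
For the first bound, $\mu_k$ is centered and $w$ is convex, so $\|\pi\|_w\le\|\mu_k*\pi\|_w\le\|P^{*N_1}\|_w$. For the second, Chernoff's bound shows that $\pi'$ has mass at most $e^{-N_3/(8M)}$. Since $\pi'\le P^{*N_1}$, H\"older's inequality gives $\|\pi'\|_w\lesssim e^{-(1-2/p)N_3/(8M)}\lesssim1/N$.

\emph{Step 3: Fourier estimates.} Fix a random vector $U$ with an even Schwartz density $\phi$ whose Fourier transform is supported in the unit ball. Let $\eta=2M/\sqrt N\le1$, and let $\phi_\eta$ be the law of $\eta U$. We claim that
\begin{align}
\|\partial^\alpha(\mu_k*\phi_\eta)\|_w&\lesssim1&&\text{for }|\alpha|\le4,\label{eq:low}\\
\|\mu_k-\mu_k*\phi_\eta\|_w&\lesssim1/N&&\text{under (T3).}\label{eq:high}
\end{align}
Let $J=d+3$. By the Cauchy--Schwarz inequality and Plancherel's identity,
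\begin{equation}\label{eq:sob}
\|q\|_w\le C\max_{|\alpha|\le J}\|\partial^\alpha\hat q\|_{L^2}.
\end{equation}
Let $\varphi$ be the characteristic function of $Y_1-\E Y_1$, so that $\hat\mu_k(t)=\varphi(t/\sqrt N)^k$. We have $|\partial^\alpha\varphi|\le(2M)^{|\alpha|}$ and $\|\nabla\varphi(\xi)\|\le4M^2\|\xi\|$. Since $k\le N$, the chain rule gives
\begin{equation}\label{eq:chain}
|\partial^\alpha\hat\mu_k(t)|\lesssim\big(1+\min\{\|t\|,\sqrt N\}\big)^J\,|\varphi(t/\sqrt N)|^{k-J},\qquad|\alpha|\le J.
\end{equation}
For $\|\xi\|\le1/(2M)$ we have $|\varphi(\xi)|^2=\E\cos\langle\xi,Y_1-Y_2\rangle\le1-\|\xi\|^2/(2M)$. Since $N\lesssim k-J$, it follows that
\begin{equation}\label{eq:gauss}
|\partial^\alpha\hat\mu_k(t)|\lesssim(1+\|t\|)^Je^{-\|t\|^2/M^C},\qquad\|t\|\le1/\eta,\quad|\alpha|\le J.
\end{equation}
The function $\hat\phi(\eta t)$ vanishes for $\|t\|>1/\eta$, so \eqref{eq:sob} and \eqref{eq:gauss} prove \eqref{eq:low}.

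For \eqref{eq:high}, we apply \eqref{eq:sob} with $\hat q(t)=\hat\mu_k(t)(1-\hat\phi(\eta t))$. As $\phi$ is even, the second factor and its derivatives up to order $J$ are bounded by $C\min\{1,\eta^2(1+\|t\|)^2\}$. By \eqref{eq:gauss}, the region $\|t\|\le1/\eta$ contributes $\lesssim\eta^2\lesssim1/N$.

Now let $\|\xi\|\ge1/(2M)$, $\vartheta\in\R$ and $0<\delta\le1$. Consider the points $x$ with $\|x\|\le M$ for which $\langle\xi,x\rangle-\vartheta$ is within $\delta$ of $2\pi\mathbb Z$. They are covered by at most $M\|\xi\|+2$ slabs of width $2\delta/\|\xi\|$, whose total width is at most $10M\delta$. By \eqref{eq:slab}, they have $\mu$-measure at most $\frac12$ for $\delta=M^{-C}$. As $\vartheta$ is arbitrary, $|\varphi(\xi)|\le1-M^{-C}$. Also $\|\varphi\|_{L^2}\lesssim1$, because $\mu$ has density at most $M$. By \eqref{eq:chain}, the region $\|t\|>1/\eta$ contributes
\[
\lesssim N^{J/2+d/4}(1-M^{-C})^{k-J-1}\lesssim1/N.
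\]
This proves \eqref{eq:high}.

\emph{Step 4: Lindeberg exchange.} Let $q$ be a smooth density with $\|\partial^\alpha q\|_w\lesssim1$ for $|\alpha|\le4$. Expand $q(\cdot-\xi)$ in $\xi$ to order $r=\lceil p\rceil-1\in\{2,3\}$. For $\|\xi\|\le1$ the remainder has weighted norm $\lesssim\|\xi\|^{r+1}$. For $\|\xi\|>1$, bounding each term separately gives $\lesssim\|\xi\|^r$. In both cases it is $\lesssim\|\xi\|^p$.

The measures $P$ and $\gamma$ have the same moments up to order two. When $p>3$, their third moment tensors differ by $N^{-3/2}\E X^{\otimes3}$. Hence $\|(P-\gamma)*q\|_w\lesssim\epsilon/N$, and telescoping gives
\begin{equation}\label{eq:lind}
\|(P^{*j}-\gamma^{*j})*q\|_w\lesssim\epsilon,\qquad j\le N.
\end{equation}
Write
\[
P^{*N}-\gamma_B=(P^{*N_2}-\gamma^{*N_2})*P^{*N_1}+(P^{*N_1}-\gamma^{*N_1})*\gamma^{*N_2},
\]
and convolve with $\phi_\eta$. In the first term, insert \eqref{eq:splitting} and use \eqref{eq:lind} with $q=\mu_k*\phi_\eta$. In the second, use \eqref{eq:lind} with $q$ the density of $\gamma^{*N_2}$, whose covariance lies between $(2M)^{-1}I$ and $MI$. We obtain
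\begin{equation}\label{eq:smoothed}
\|(P^{*N}-\gamma_B)*\phi_\eta\|_w\lesssim\epsilon.
\end{equation}

\emph{Step 5: removing the smoothing.} Under (T1), $\E U=0$ gives $|\E f(x+\eta U)-f(x)|\le C\eta^2w(x)$, and $\eta^2\lesssim\epsilon$.

Under (T2) we have $\eta\lesssim\epsilon$. For locally Lipschitz $f$ we use $|\E f(x+\eta U)-f(x)|\le C\eta\,w(x)$. For convex sets we use (F2).

Under (T3), \eqref{eq:splitting} and \eqref{eq:high} give $\|P^{*N}-P^{*N}*\phi_\eta\|_w\lesssim1/N$. A Taylor expansion of the Gaussian density gives $\|\gamma_B-\gamma_B*\phi_\eta\|_w\lesssim\eta^2$.

In each case the proposition follows from \eqref{eq:smoothed}.
\end{proof}

\end{document}
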